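\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}{\operatorname{var}}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{A direct proof of Lee's theorem\\ on finitely based monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of E.~Lee that the identities $xyt_1xt_2y \approx yxt_1xt_2y$ and $xt_1xyt_2y \approx xt_1yxt_2y$ force a monoid to be finitely based. The basis has the form specified by O.~Sapir, and the only result quoted in the proof is Higman's lemma. As an application of the argument, we obtain a self-contained proof of Sapir's criterion for a monoid of the form $A_0^1\times S(W)$ to be finitely based.
\end{abstract}

\section{Introduction}

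A monoid is {\em finitely based} if finitely many of its identities imply all the others. As in \cite{FB}, we name three identities:
\begin{align*}
\sigma_1&:\quad xyt_1xt_2y \approx yxt_1xt_2y,\\
\sigma_\mu&:\quad xt_1xyt_2y \approx xt_1yxt_2y,\\
\sigma_2&:\quad xt_1yt_2xy \approx xt_1yt_2yx.
\end{align*}

Motivated by a question of M.~Jackson \cite{J} on limit varieties, E.~Lee \cite[Theorem~1.1]{L} proved that all monoids satisfying $\sigma_1$ and $\sigma_\mu$ are finitely based. O.~Sapir \cite[Theorem~3.5]{FB} gave a shorter proof as an application of her method for deriving identities. Her proof reduces the problem to two families of identities by an induction over several types of pairs of occurrences \cite[Lemmas~3.1, 3.2 and 3.4]{FB}. It then quotes a finite basis theorem for each family, one due to M.~Volkov \cite[Corollary~2]{V} and one due to Lee \cite[Proposition~5.7]{L}.

In Section~3 we prove Lee's theorem, in the form stated by Sapir, without using any of these results. We first correct the number of occurrences of each variable in each block, and then sort the blocks by adjacent transpositions. The simplification comes from the second step. Sapir applies a whole two-variable identity to the word being sorted. This may disturb other pairs of occurrences, and the types are there to control the disturbance. We use Higman's lemma to select a bounded number of occurrences, bring them together, make one transposition and put them back. Nothing else in the word changes, so the number of inversions is a sufficient induction parameter, and the basis is finite from the outset. For the first step, a lexicographic descent of a few lines replaces Volkov's theorem.

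Several ingredients are not new. The division into two steps and the two families of identities come from \cite{L,FB}, and so does the idea of bringing the occurrences of a variable together inside a block. Sorting by adjacent transpositions is the method of critical pairs; see \cite{JS} and \cite[Section~3]{GS}. The combination of Higman's lemma with descent on leading terms is the classical device of D.~Cohen \cite{C}. For identities with one repeated variable, see also \cite{PV,V}.

In Section~4 we use the same two steps to reprove \cite[Theorem~4.8]{FB}, which recognizes the finitely based monoids among certain direct products $A_0^1\times S(W)$. We include the non-finite basis part, which \cite{FB} quotes from \cite{NFB}. The other sufficient conditions in \cite{FB} and its treatment of piecewise testable languages are not considered here.

\section{Preliminaries}

Words are elements of the free monoid $\mathfrak A^*$ over a countably infinite alphabet of {\em variables}, and $\N=\{0,1,2,\dots\}$. An identity is {\em regular} if its two sides contain the same variables. Substitutions may send variables to the empty word. In particular, deleting a variable from an identity of a monoid gives another identity of that monoid. To turn a finite basis of regular identities into a finite basis in the semigroup sense, it suffices to close it under deleting variables.

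A variable of a word $\bf u$ is {\em linear} if it occurs once in $\bf u$, and {\em non-linear} otherwise. If $t_1,\dots,t_n$ are the linear variables of $\bf u$, listed from left to right, then
\[
{\bf u}={\bf u}_0t_1{\bf u}_1\cdots t_n{\bf u}_n .
\]
The possibly empty words ${\bf u}_i$ are the {\em blocks} of $\bf u$. The {\em profile} of a non-linear variable $x$ in $\bf u$ is the sequence $(\alpha_0,\dots,\alpha_n)$, where $\alpha_i$ counts the occurrences of $x$ in ${\bf u}_i$. An identity is {\em almost-linear} if each side has at most one non-linear variable. It is {\em block-balanced} if its sides have the same linear variables in the same order, and corresponding blocks are permutations of each other.

We call an occurrence of a variable {\em first} or {\em last} if it is the first or the last occurrence of that variable in the whole word. The next statement merely reads off what the three identities say.

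\begin{fact}\label{swap}
Two adjacent occurrences of distinct non-linear variables can be interchanged by $\sigma_1$ if neither is last, by $\sigma_2$ if neither is first, and by $\sigma_\mu$ if one is not first and the other is not last. \qed
\end{fact}

In a block-balanced identity ${\bf u}\approx{\bf v}$, match the $i$th occurrence of each variable in $\bf u$ with its $i$th occurrence in $\bf v$. An {\em inversion} is a pair of occurrences that stand in opposite orders in $\bf u$ and $\bf v$.

\begin{fact}\label{sort}
If ${\bf u}\approx{\bf v}$ is block-balanced and ${\bf u}\ne{\bf v}$, then some two adjacent occurrences in $\bf u$ form an inversion. They belong to distinct non-linear variables, and interchanging them gives a block-balanced identity with one inversion fewer.
\end{fact}

\begin{proof}
If all adjacent pairs keep their order, then ${\bf u}={\bf v}$. Matched occurrences lie in corresponding blocks, so no inversion involves a linear variable. Two occurrences of one variable keep their order by definition. Finally, an adjacent transposition changes the order of just one pair.
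\end{proof}

Fix $d\ge1$ and order $\N^d$ coordinatewise. For non-empty finite sequences over $\N^d$, write $(\varepsilon_0,\dots,\varepsilon_l)\preceq(\gamma_0,\dots,\gamma_k)$ if there are indices $0\le i_0<\dots<i_l=k$ such that $\varepsilon_j\le\gamma_{i_j}$ for all $j$.

\begin{lemma}[Higman \cite{H}]\label{higman}
Every set $R$ of non-empty finite sequences over $\N^d$ has a finite subset $R_0$ such that for each $\gamma\in R$ there is $\varepsilon\in R_0$ with $\varepsilon\preceq\gamma$.
\end{lemma}

The usual statement does not require $i_l=k$. To obtain this version, apply the usual one over $\N^{d+1}$, with the extra coordinate equal to $1$ in the last term of each sequence and $0$ in the other terms.

\section{A finite basis for each monoid in $\var\{\sigma_1,\sigma_\mu\}$}

For a sequence $\alpha=(\alpha_0,\dots,\alpha_n)$ over $\N$, put
\[
[\alpha]=x^{\alpha_0}t_1x^{\alpha_1}\cdots t_nx^{\alpha_n}.
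\]
Whenever we write $[\alpha]\approx[\beta]$, the sequences $\alpha$ and $\beta$ have the same length. The following lemma is the only case of Volkov's theorem that we need, and we prove it directly.

\begin{lemma}\label{one}
For every monoid $S$, the identities of $S$ of the form $[\alpha]\approx[\beta]$ follow from a finite subset $\Gamma$ of them.
\end{lemma}

\begin{proof}
Let $R$ be the set of all $\alpha$ such that $S$ satisfies $[\alpha]\approx[\alpha']$ for some lexicographically smaller $\alpha'$. Take $R_0$ as in Lemma~\ref{higman}, and let $\Gamma$ contain one such identity $[\varepsilon]\approx[\varepsilon']$ for each $\varepsilon\in R_0$.

Let $\alpha\in R$, and choose $\varepsilon\in R_0$ with $\varepsilon\preceq\alpha$, with indices $i_0<\dots<i_l$. Then $[\alpha]={\bf p}_0x^{\varepsilon_0}{\bf p}_1x^{\varepsilon_1}\cdots{\bf p}_lx^{\varepsilon_l}$, where $x^{\varepsilon_j}$ is taken from the end of $x^{\alpha_{i_j}}$. Applying $[\varepsilon]\approx[\varepsilon']$ with $t_j\mapsto{\bf p}_j$ adds $\varepsilon'_j-\varepsilon_j$ to $\alpha_{i_j}$ for each $j$, and so lowers $\alpha$ lexicographically. Since $\N^{n+1}$ is well-ordered lexicographically, $\Gamma$ reduces both sides of any identity $[\alpha]\approx[\beta]$ of $S$ to words whose sequences lie outside $R$. These two sequences are equal, for otherwise the larger one would lie in $R$.
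\end{proof}

For a sequence $\gamma=((\alpha_0,\beta_0),\dots,(\alpha_k,\beta_k))$ over $\N^2$, put
\[
\langle\gamma\rangle=x^{\alpha_0}y^{\beta_0}\,t_1\,x^{\alpha_1}y^{\beta_1}\cdots t_k\,x^{\alpha_k}y^{\beta_k}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{L}, \cite[Theorem~3.5]{FB}}]\label{lee}
Let $S$ be a monoid satisfying either $\sigma_1$ and $\sigma_\mu$, or $\sigma_2$ and $\sigma_\mu$. Then $S$ has a finite basis in which each identity is either almost-linear, or block-balanced with two non-linear variables.
\end{theorem}

\begin{proof}
By left-right symmetry we may assume that $S$ satisfies $\sigma_1$ and $\sigma_\mu$. Every congruence on $(\N,+)$ is generated by one pair, so a commutative monoid has a basis consisting of $xy\approx yx$ and at most one identity $x^r\approx x^s$ or $x^ry\approx y$. Assume then that $S$ is not commutative. Since $\sigma_\mu$ implies $xxyy\approx xyxy$, the monoid $S$ is not a group. Hence all its identities are regular, because an irregular one would give $x^r\approx1$ for some $r>0$.

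Let $C$ be the set of all $\gamma$ such that $\langle\gamma\rangle$ contains both $x$ and $y$ and $S$ satisfies $\langle\gamma\rangle xy\approx\langle\gamma\rangle yx$. Take $C_0\subseteq C$ as in Lemma~\ref{higman} and $\Gamma$ as in Lemma~\ref{one}. We show that
\[
\Sigma=\{\sigma_1,\sigma_\mu\}\ \cup\ \Gamma\ \cup\ \{\langle\varepsilon\rangle xy\approx\langle\varepsilon\rangle yx\mid\varepsilon\in C_0\}
\]
is a basis for $S$. This set is finite and has the required form. An occurrence of a non-linear variable is never both first and last, so Fact~\ref{swap} gives the following rule.

\begin{itemize}
\item[$(*)$] Modulo $\{\sigma_1,\sigma_\mu\}$, an occurrence that is not last can be moved past any adjacent occurrence of another non-linear variable.
\end{itemize}

\begin{claim}\label{c1}
Every identity ${\bf u}\approx{\bf v}$ of $S$ is equivalent modulo $\Sigma$ to a block-balanced identity.
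\end{claim}

\begin{proof}
We may assume that $\bf u$ and $\bf v$ have the same linear variables $t_1,\dots,t_n$ in the same order. Indeed, if $S$ satisfies $x\approx x^r$ for some $r>1$, then this identity follows from $\Gamma$, and we use it to make every variable non-linear on both sides. If $S$ satisfies no such identity, then the two sides have the same linear variables, and their order is the same because $S$ is not commutative.

Let $x$ be a non-linear variable with profiles $\alpha$ in $\bf u$ and $\beta$ in $\bf v$. Deleting the other non-linear variables shows that $S$ satisfies $[\alpha]\approx[\beta]$, so this identity follows from $\Gamma$. Using $(*)$, slide the occurrences of $x$ in each block of $\bf u$ up to the rightmost one in that block. We obtain a word
\[
{\bf p}_0x^{\alpha_0}{\bf p}_1x^{\alpha_1}\cdots{\bf p}_nx^{\alpha_n}{\bf p}_{n+1},
\]
where ${\bf p}_i$ contains $t_i$ for $1\le i\le n$. Applying $[\alpha]\approx[\beta]$ with $t_i\mapsto{\bf p}_i$ changes the profile of $x$ to $\beta$ and changes no other profile. Do this for each non-linear variable in turn.
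\end{proof}

\begin{claim}\label{c2}
Every block-balanced identity ${\bf u}\approx{\bf v}$ of $S$ follows from $\Sigma$.
\end{claim}

\begin{proof}
Let ${\bf u}={\bf p}xy{\bf q}$, where the displayed occurrences form an inversion. By Fact~\ref{sort} and induction on the number of inversions, it suffices to derive ${\bf p}xy{\bf q}\approx{\bf p}yx{\bf q}$ from $\Sigma$. By $(*)$ we may assume that both displayed occurrences are last.

Write ${\bf p}={\bf p}_0t_1{\bf p}_1\cdots t_k{\bf p}_k$, where $t_1,\dots,t_k$ are the linear variables of $\bf u$ that occur in $\bf p$. Let $\gamma_i\in\N^2$ count the occurrences of $x$ and of $y$ in ${\bf p}_i$, and put $\gamma=(\gamma_0,\dots,\gamma_k)$. Delete from ${\bf u}\approx{\bf v}$ all variables except $x,y,t_1,\dots,t_k$. The result is block-balanced. The last occurrences of $x$ and $y$ lie in its final block, in the order $x,y$ on the left side and $y,x$ on the right side. Rearranging the other occurrences by $(*)$, we see that $S$ satisfies $\langle\gamma\rangle xy\approx\langle\gamma\rangle yx$. Since $x$ and $y$ are non-linear, both occur in $\langle\gamma\rangle$. Thus $\gamma\in C$.

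Choose $\varepsilon\in C_0$ with $\varepsilon\preceq\gamma$, with indices $i_0<\dots<i_l=k$. For each $j$, move occurrences of $x$ and $y$ inside ${\bf p}_{i_j}$ so that this word ends with $x^ay^b$, where $(a,b)=\varepsilon_j$. Since $i_l=k$, this turns $\bf p$ into a word ${\bf p}'={\bf r}\,\Theta(\langle\varepsilon\rangle)$ for some word $\bf r$ and some substitution $\Theta$ fixing $x$ and $y$. None of the moved occurrences is last in ${\bf p}xy{\bf q}$ or in ${\bf p}yx{\bf q}$. Therefore $\Sigma$ implies
\[
{\bf p}xy{\bf q}\ \approx\ {\bf p}'xy{\bf q}\ \approx\ {\bf p}'yx{\bf q}\ \approx\ {\bf p}yx{\bf q},
\]
where the outer steps use $(*)$ and the middle step uses $\langle\varepsilon\rangle xy\approx\langle\varepsilon\rangle yx$.
\end{proof}

Claims~\ref{c1} and~\ref{c2} prove the theorem.
\end{proof}

\section{Finitely based monoids of the form $A_0^1\times S(W)$}

Let $W$ be a non-empty set of non-empty words. The monoid $S(W)$ consists of a zero and all subwords (that is, factors) of words in $W$. The product of two such subwords is their concatenation if this is again such a subword, and is zero otherwise. Let $A_0^1=\{1,a,b,ba,0\}$ be the monoid with zero defined by $a^2=a$, $b^2=b$ and $ab=0$. A {\em scattered subword} of a word is a subsequence of it. The following fact is known \cite[Proposition~4.2]{FB}; we include a proof.

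\begin{fact}\label{A0}
An identity holds in $A_0^1$ if and only if its sides have the same scattered subwords of length at most two.
\end{fact}

\begin{proof}
Sending $x$ to $ba$ and the other variables to $1$ detects whether $x$ occurs zero times, once, or more often. Sending $x$ to $a$, $y$ to $b$ and the other variables to $1$ detects the scattered subword $xy$. Conversely, the stated condition is preserved by substitutions, and the value of a word in $a$ and $b$ depends only on which of $a$, $b$, $ab$ are among its scattered subwords.
\end{proof}

Thus the sides of an identity of $A_0^1$ have the same variables, and the same linear variables in the same order. Moreover, for $x\ne y$, the first $x$ precedes the last $y$ on one side exactly when it does so on the other side. In particular, the first occurrences of a non-linear variable on the two sides lie in corresponding blocks, and so do its last occurrences.

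\begin{theorem}[{\cite[Theorem~4.8]{FB}}]\label{alg}
Suppose that $S(W)$ satisfies $\sigma_1$ and $\sigma_2$. Let $m$ be the supremum of the numbers $r$ such that the $r$th power of some letter is a subword of a word in $W$. Then $S=A_0^1\times S(W)$ is finitely based if and only if one of the following holds:

(i) $m$ is infinite;

(ii) $m$ is finite and, for some $1\le d\le m$, no word in $W$ has a subword $c^{m+1-d}{\bf T}c^d$ with $c\in\mathfrak A$ and $\bf T$ non-empty.
\end{theorem}

\begin{proof}
By Fact~\ref{A0}, $S$ satisfies $\sigma_1$ and $\sigma_2$. We need two observations about $S(W)$.

(a) {\em If ${\bf s}\ne1$ and ${\bf sTs}\ne0$ in $S(W)$, then $\bf s$ is a power of a letter.} Otherwise some word $ce{\bf T}'ce$ with distinct letters $c,e$ is non-zero, whereas $\sigma_1$ makes it equal to $ec{\bf T}'ce$. In particular, if $m$ is finite, then ${\bf s}^{m+1}=0$ for all ${\bf s}\ne1$.

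(b) {\em If a variable occurs $r\le m$ times on one side of an identity of $S$, then it occurs $r$ times on the other side.} Indeed, send it to a letter $c$ with $c^r\ne0$, and send the other variables to $1$.

\begin{claim}
If (i) or (ii) holds, then $\{\sigma_1,\sigma_2\}\cup\Gamma$ is a basis for $S$, where $\Gamma$ is given by Lemma~\ref{one}.
\end{claim}

\begin{proof}
In case (ii), $S$ satisfies
\begin{equation}\label{pump}
x^{m+1-d}tx^d\approx x^{m+2-d}tx^d .
\end{equation}
For $A_0^1$ this follows from Fact~\ref{A0}. In $S(W)$, if $x$ takes a value other than $1$, then the left side is zero by (a), (ii) and the choice of $m$, and hence so is the right side. By Lemma~\ref{one}, the identity \eqref{pump} follows from $\Gamma$.

Let ${\bf u}\approx{\bf v}$ be an identity of $S$. By Fact~\ref{swap}, an occurrence that is neither first nor last can be moved past any adjacent occurrence of another non-linear variable. We equalize the two profiles of each non-linear variable $x$ in turn.

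Suppose that $x$ occurs in at least two blocks. Then each block contains at most one occurrence of $x$ that is first or last. So we can bring the occurrences of $x$ together in each block of $\bf u$ and apply $\Gamma$ as in Claim~\ref{c1}.

Otherwise $x$ is confined to one block of $\bf u$ and to the corresponding block of $\bf v$. If the two numbers of occurrences differ, then both exceed $m$ by (b), and we are in case (ii). On the side with fewer occurrences, bring together the first $m+1-d$ of them, and also the last $d$. Now \eqref{pump} adds one occurrence of $x$ to this block. Repeat until the numbers agree.

The identity is now block-balanced. By Fact~\ref{A0}, no inversion consists of a first occurrence and a last occurrence. So in an adjacent inversion either neither occurrence is last or neither is first, and $\sigma_1$ or $\sigma_2$ interchanges them. Fact~\ref{sort} completes the derivation.
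\end{proof}

The argument for the converse locates a linear variable by counting variables, a device used in \cite{NFB}.

\begin{claim}
If neither (i) nor (ii) holds, then $S$ is not finitely based.
\end{claim}

\begin{proof}
For each $n$, the monoid $S$ satisfies
\begin{equation}\label{long}
x^my_1^{m+1}\cdots y_n^{m+1}x\ \approx\ x^{m+1}y_1^{m+1}\cdots y_n^{m+1}x .
\end{equation}
For $A_0^1$ use Fact~\ref{A0}. In $S(W)$, by (a), both sides are zero unless all variables take the value $1$.

Suppose that $S$ has a finite basis. For large $n$, each step in a derivation of \eqref{long} then has the form $\Theta({\bf u})\approx\Theta({\bf v})$, where ${\bf u}\approx{\bf v}$ is an identity of $S$ in fewer than $n$ variables. (Two extra variables absorb the unchanged prefix and suffix.) We show that if $x$ occurs $m+1$ times in $\Theta({\bf u})$, then it occurs $m+1$ times in $\Theta({\bf v})$. This gives a contradiction, since the two sides of \eqref{long} contain $x$ exactly $m+1$ and $m+2$ times.

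By the pigeonhole principle, there is a variable $t$ of $\bf u$ such that $\Theta(t)$ contains both $y_i$ and $y_j$ for some $i<j$. By Fact~\ref{A0}, the word $\Theta({\bf u})$ has the scattered subwords $xy_i$ and $y_jx$, but not $y_jy_i$. Hence $t$ is linear in $\bf u$, and therefore in $\bf v$. Also, in $\Theta({\bf u})$ the first $x$ precedes every $y_j$, and the last $x$ follows every $y_i$.

It suffices to show that every variable $z$ of $\bf u$ for which $\Theta(z)$ contains $x$ occurs equally often in $\bf u$ and $\bf v$. If $z$ occurs at most $m$ times in $\bf u$, this is (b). Otherwise $z$ occurs exactly $m+1$ times and accounts for every $x$ in $\Theta({\bf u})$. Then $z\ne t$, and $z$ occurs on both sides of $t$. So deleting the other variables from $\bf u$ leaves $z^{m+1-d}tz^d$ with $1\le d\le m$. Since (ii) fails, some word $c^{m+1-d}{\bf T}c^d$ is non-zero in $S(W)$. Send $z$ to $c$, $t$ to $\bf T$ and the other variables to $1$. Then $\bf v$ must evaluate to this same word, and comparing lengths shows that $z$ occurs $m+1$ times in $\bf v$.
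\end{proof}

The last two claims prove the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} D.~E.~Cohen, {\em On the laws of a metabelian variety}, J. Algebra {\bf 5} (1967), 267--273.

\bibitem{GS} S.~V.~Gusev and O.~B.~Sapir, {\em Classification of limit varieties of $\mathcal J$-trivial monoids}, arXiv:2009.06904.

\bibitem{H} G.~Higman, {\em Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) {\bf 2} (1952), 326--336.

\bibitem{J} M.~Jackson, {\em Finiteness properties of varieties and the restriction to finite algebras}, Semigroup Forum {\bf 70} (2005), 159--187.

\bibitem{JS} M.~Jackson and O.~Sapir, {\em Finitely based, finite sets of words}, Internat. J. Algebra Comput. {\bf 10} (2000), 683--708.

\bibitem{L} E.~W.~H.~Lee, {\em Maximal Specht varieties of monoids}, Mosc. Math. J. {\bf 12} (2012), 787--802.

\bibitem{PV} G.~Poll\'ak and M.~V.~Volkov, {\em On almost simple semigroup identities}, in: Semigroups, Colloq. Math. Soc. J\'anos Bolyai {\bf 39}, North-Holland, 1985, 287--323.

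\bibitem{NFB} O.~Sapir, {\em Non-finitely based monoids}, Semigroup Forum {\bf 90} (2015), 557--586; arXiv:1402.5409.

\bibitem{FB} O.~Sapir, {\em Finitely based monoids}, Semigroup Forum {\bf 90} (2015), 587--614; arXiv:1402.5136. Statement numbers refer to the arXiv text.

\bibitem{V} M.~V.~Volkov, {\em A general finite basis condition for systems of semigroup identities}, Semigroup Forum {\bf 41} (1990), 181--191.

\end{thebibliography}

\end{document}
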